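\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NT}{\mathbb{T}_\theta^2}
\newcommand{\CNT}{C^\infty(\mathbb{T}_\theta^2)}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ddt}{\frac{d}{dt}\Big|_{t=0}}
\newcommand{\bl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The term $a_4$ from triangular matrices]
{The term $a_4$ for the noncommutative two torus from triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Fathizadeh expressed the heat coefficient $a_4$ of the conformally
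perturbed noncommutative two torus through twenty functions of the modular
operator, and proved that these functions satisfy twenty-two finite difference
relations. We give a short proof of both results, without computer algebra. Each
function is read off from a corner entry of the inverse of a triangular matrix of
size at most five, which yields one closed formula for all twenty. Perturbing the
opposite corner and differentiating a trace yields one identity that contains all
the relations. We also show that $a_4$ determines the twenty functions, and we
explain the proportionalities among them that had been observed in the output of
the original computation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The curvature of a noncommutative space is defined through the small-time
behavior of a heat trace. On the noncommutative two torus $\NT$, a selfadjoint
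element $h\in\CNT$ determines a conformal change of the flat metric, with a
Laplacian $\triangle_\vphi$ \cite{CT}. The local invariants of the new metric are
the elements $a_{2k}\in\CNT$ for which
\begin{equation}\label{heat}
\Tr\big(a\,e^{-t\triangle_\vphi}\big)\sim
\sum_{k\ge0}\vphi_0(a\,a_{2k})\,t^{k-1}
\qquad (t\to0^+,\ a\in\CNT).
\end{equation}
Since $h$ need not commute with its derivatives, the numerical coefficients of the
classical formulas become functions of several copies of the operator
$\nabla=[\,\cdot\,,h]$.

The term $a_2$ was calculated in \cite{CM,FK}. Connes and Fathizadeh \cite{CF}
calculated $a_4$ by computer algebra and obtained twenty functions
$K_1,\dots,K_{20}$ of up to four variables. Their main theorem
\cite[Theorem 3.1]{CF} expresses each $K_j$ by finite differences of the
restrictions of these functions to the hyperplanes $s_1+\dots+s_n=0$. Following an
idea of Connes and Moscovici \cite{CM}, they prove it by finding the gradient of
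$h\mapsto\vphi_0(a_4)$ in two ways. One uses the variation of a zeta function. The
other varies the twenty terms one at a time, integrates by parts, and expands.

Later work has clarified parts of this calculation. Building on Lesch's
interpretation of the finite differences as divided differences \cite{Le}, Liu
\cite{Li} organized the rules of the variational calculus by simplicial and cyclic
operators, and applied them to the relation of \cite{CM}. Iochum and Masson
\cite{IM} found $a_4$ by computer for a large class of matrix valued operators. Van
Nuland, Sukochev and Zanin \cite{NSZ} gave a recursion for all heat coefficients
of a class of operators containing $\triangle_\vphi$; for that class it unfolds
into 1046 terms at order four. We know of no proof of the relations for $a_4$ other
than the original one.

Our proof rests on the observation that the expression for $a_4$ can be evaluated
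on matrices, and that a well chosen matrix isolates each of its coefficients. We
take for $h$ the weighted adjacency matrix of an oriented path with loops.
Inverting a triangular matrix and doing one elementary integral then gives all the
$K_j$. Next we close the path to a cycle by an edge of weight $t$, and
differentiate the trace at $t=0$. The relations of \cite{CF} turn out to list the
ways of cutting this cycle into arcs. No zeta function or rearrangement lemma is
needed, the recursion for the resolvent is never expanded, and the twenty terms
are handled together. We take the existence of \eqref{heat}, which defines $a_4$,
from the literature, and we use no result of \cite{CF}.

Several ideas are borrowed. We keep the strategy of \cite{CM,CF} of calculating one
gradient twice. The variables $x_0,\dots,x_n$ and the cyclic sums below are in the
spirit of \cite{Le,Li}. That functions of a bidiagonal matrix have divided
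differences as entries is Opitz's formula \cite{Op}. The analysis in Lemma
\ref{resolvent} is a short form of the standard argument, compare \cite{SZ}. The
integral is done with Feynman parameters, and the quadratic form that results is
the covariance of the Brownian bridge, familiar from the worldline approach to heat
kernels \cite{FSS}. Derivative expansions for Schr\"odinger operators with matrix
potentials, with a related variational check, were worked out by Salcedo
\cite{Sa}.

Section \ref{PrelSec} fixes the notation, and Section \ref{MainSec} states the
formula for $a_4$ and the functional relations. Section \ref{ToolsSec} reduces both
to matrices. The relations are proved in Section \ref{GradSec}. In Section
\ref{kSec} we answer a question from \cite{CF} about further relations among the
restricted functions. The formula for $a_4$ is proved in Section \ref{CalcSec},
which depends only on Section \ref{ToolsSec}. Section \ref{ConclSec} summarizes the
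results, and the appendix lists the twenty-two relations individually.

\section{Preliminaries}\label{PrelSec}

\subsection{The Laplacian}
Let $\theta$ be irrational, and let $C(\NT)$ be the universal $C^*$-algebra of two
unitaries with $VU=e^{2\pi i\theta}UV$. Put $W_\xi=U^{\xi_1}V^{\xi_2}$ for
$\xi\in\Z^2$. The series $\sum c_\xi W_\xi$ with rapidly decreasing coefficients
form the algebra $\CNT$. It has derivations $\delta_\nu W_\xi=\xi_\nu W_\xi$,
$\nu=1,2$, and a faithful trace $\vphi_0(\sum c_\xi W_\xi)=c_0$. It acts by left
multiplication on its completion $\mathcal H_0$ for the inner product
$(a,b)=\vphi_0(b^*a)$, in which the $W_\xi$ are an orthonormal basis. For
$h=h^*\in\CNT$ we put
\[
\triangle=\delta_1^2+\delta_2^2,\qquad
\triangle_\vphi=e^{h/2}\triangle e^{h/2}.
\]
The operators $e^{-t\triangle_\vphi}$, $t>0$, are of trace class, and there are
unique $a_{2k}\in\CNT$ satisfying \eqref{heat}; see \cite{CM} or
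\cite[Theorem 1.2]{SZ}.

\subsection{Divided differences}
The divided differences of a smooth function are
\begin{equation}\label{dd}
f[y_0,\dots,y_m]=\int f^{(m)}(u_0y_0+\dots+u_my_m)\,du
=\sum_{i=0}^m\frac{f(y_i)}{\prod_{l\ne i}(y_i-y_l)}.
\end{equation}
The integral is over the simplex $u_i\ge0$, $\sum u_i=1$, of total mass $1/m!$, and
the last expression applies when the nodes are distinct. For $f(y)=y^k$ one gets
the sum of all monomials of degree $k-m$ in $y_0,\dots,y_m$.

\subsection{Local expressions}
We work in two settings at once. In the \emph{torus setting}, $h=h^*\in\CNT$. In
the \emph{matrix setting}, $h$ is a diagonalizable matrix with real eigenvalues. A
vector $p_i\in\R^2$ is then attached to each row index $i$, and the derivations are
\[
\delta_\nu=[D_\nu,\,\cdot\,],\qquad D_\nu=\diag(p_{i,\nu}),\qquad \nu=1,2.
\]

In either setting, given $b_1,\dots,b_n$ in the algebra, there is a unique linear
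map $f\mapsto f^h(b_1,\dots,b_n)$, continuous from $C^\infty(\R^{n+1})$ to the norm
topology, such that
\[
f^h(b_1,\dots,b_n)=f_0(h)\,b_1\,f_1(h)\cdots b_n\,f_n(h)
\quad\text{when } f=f_0(x_0)\cdots f_n(x_n).
\]
For a matrix it is the finite sum
$\sum f(\lambda_0,\dots,\lambda_n)\Pi_{\lambda_0}b_1\cdots b_n\Pi_{\lambda_n}$ over
eigenvalues and their projections. For selfadjoint $h$ it is the integral of
$e^{it_0h}b_1\cdots b_ne^{it_nh}$ against the Fourier transform of a cutoff of $f$
\cite[Section 3]{Le}. Since polynomials are dense in $C^\infty(\R^{n+1})$, an
identity that is linear and continuous in $f$ need only be checked on monomials.
The notation of \cite{CM,CF} is recovered by
\begin{equation}\label{nabla}
L(\nabla,\dots,\nabla)(b_1\cdots b_n)=f^h(b_1,\dots,b_n),\qquad
f=L(x_1-x_0,\dots,x_n-x_{n-1}).
\end{equation}

A \emph{word} of length $n$ is a sequence $\alpha=(\alpha_1,\dots,\alpha_n)$ of
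nonzero multi-indices in $\Z_{\ge0}^2$. Its \emph{weight} is $\sum|\alpha_i|$. We
write, for instance, $(1|1|22)$ for the word that corresponds to
$\delta_1h\cdot\delta_1h\cdot\delta_2^2h$. For $q_1,\dots,q_n\in\R^2$ we put
$q^\alpha=q_1^{\alpha_1}\cdots q_n^{\alpha_n}$, and $[q^\alpha]$ denotes the
coefficient of this monomial. A \emph{local expression} $F$ is a finite family of
smooth coefficients $F_\alpha(x_0,\dots,x_n)$ indexed by words. Its value, in either
setting, is
\[
F(h)=\sum_\alpha F_\alpha^h(\delta^{\alpha_1}h,\dots,\delta^{\alpha_n}h).
\]

Let $f_{(i)}$ be the first divided difference of $f$ in the variable $x_i$. Then
\begin{equation}\label{leibniz}
\delta_\nu f^h(b_1,\dots,b_n)=\sum_{i=1}^n f^h(\dots,\delta_\nu b_i,\dots)
+\sum_{i=0}^n f_{(i)}^h(b_1,\dots,b_i,\delta_\nu h,b_{i+1},\dots,b_n).
\end{equation}
For monomials this is the Leibniz rule, and it passes to the limit because
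$\delta_\nu$ is closed. We need only the following consequence: $\delta_\nu$ acts on
local expressions, raising the weight by one, by a rule that is the same in both
settings.

\section{The term $a_4$ and one identity for its functional relations}
\label{MainSec}

In this section
\[
x_0=0,\qquad x_i=s_1+\dots+s_i,\qquad z_i=e^{-x_i}.
\]
Let $\omega(y)=e^{-y}$ and $\Lambda(z)=z^2\log z$. For each of the $2^{n-1}$ sets
$I=\{0=i_0<i_1<\dots<i_m=n\}$ put
\[
w_I=\prod_{l=1}^m\omega[x_{i_{l-1}},x_{i_{l-1}+1},\dots,x_{i_l}].
\]
Finally, define polynomials in $u_0,\dots,u_n$ by
\begin{equation}\label{Q}
\begin{gathered}
c_{ab}=c_{ba}=(u_0+\dots+u_{a-1})(u_b+\dots+u_n)\qquad(1\le a\le b\le n),\\
Q=\sum_{a,b=1}^n c_{ab}\,q_a\cdot q_b,\qquad P_\alpha=[q^\alpha]\,Q^2 .
\end{gathered}
\end{equation}

\begin{theorem}\label{formula}
There are unique smooth functions $K_\alpha$, indexed by the words of weight four,
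such that for all $h=h^*\in\CNT$, with $\ell=h/2$,
\begin{equation}\label{a4}
a_4=-e^{2\ell}\sum_\alpha K_\alpha(\nabla,\dots,\nabla)
(\delta^{\alpha_1}\ell\cdots\delta^{\alpha_n}\ell).
\end{equation}
They are given by
\begin{equation}\label{K}
K_\alpha(s_1,\dots,s_n)=2^{n-2}\pi\,e^{-x_n/2}\sum_I w_I\;
P_\alpha(\partial_{z_0},\dots,\partial_{z_n})\,\Lambda[z_{i_0},\dots,z_{i_m}].
\end{equation}
\end{theorem}

The polynomial $P_\alpha$ vanishes if the digit $1$ occurs an odd number of times in
$\alpha$, and it is unchanged when the digits $1$ and $2$ are exchanged. Up to this
exchange, twenty-two words remain. We number them as in \cite{CF}:
\[
\begin{array}{rll@{\qquad\quad}rll}
j&\alpha&P_j&j&\alpha&P_j\\ \hline
1&(1122)&2c_{11}^2&11&(1|22|1)&4c_{13}c_{22}\\
2&(1111)&c_{11}^2&12&(11|2|2)&4c_{11}c_{23}\\
3&(12|12)&8c_{12}^2&13&(12|1|2)&8c_{12}c_{13}\\
4&(11|22)&2c_{11}c_{22}&14&(11|1|1)&P_{12}+P_{13}\\
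5&(11|11)&\tfrac12P_3+P_4&15&(1|1|11)&P_8+P_9\\
6&(1|111),\ (1|122)&4c_{12}c_{22}&16&(1|11|1)&P_{10}+P_{11}\\
7&(111|1),\ (122|1)&4c_{11}c_{12}&17&(1|1|2|2)&8c_{12}c_{34}\\
8&(1|1|22)&4c_{12}c_{33}&18&(1|2|1|2)&8c_{13}c_{24}\\
9&(1|2|12)&8c_{13}c_{23}&19&(1|2|2|1)&8c_{14}c_{23}\\
10&(1|12|2)&8c_{12}c_{23}&20&(1|1|1|1)&P_{17}+P_{18}+P_{19}
\end{array}
\]
Thus \eqref{a4} is the twenty-term expression of \cite[Section 3]{CF}. By
uniqueness, $K_1,\dots,K_{20}$ are the functions of that paper.

As in \cite{CF}, the relations involve the functions
\[
\widetilde K_\alpha=\frac1{2^n}\,\frac{\sinh(x_n/2)}{x_n/2}\,K_\alpha,\qquad
k_\alpha(s_1,\dots,s_{n-1})=K_\alpha(s_1,\dots,s_{n-1},-s_1-\dots-s_{n-1}),
\]
where $k_\alpha$ is the constant $K_\alpha(0)$ if $n=1$. For a word $\beta$ of weight
four and length $m$ put
\begin{align*}
\kappa_\beta(y_0,\dots,y_{m-1})
&=2^{-m}e^{y_0}k_\beta(y_1-y_0,\dots,y_{m-1}-y_{m-2}),\\
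\Phi_\beta(y_0,\dots,y_{m-1})
&=\sum_{r=0}^{m-1}\kappa_{(\beta_{r+1},\dots,\beta_{r+m})}(y_r,\dots,y_{r+m-1}),
\end{align*}
with subscripts taken modulo $m$. For subsets $B_l$ of $\{0,\dots,n\}$, we write
$f\bl{B_0,\dots,B_{m-1}}$ for the result of taking, in each variable $y_l$ of $f$,
the divided difference at the nodes $x_i$, $i\in B_l$. Sets are written as strings,
so that
\[
f\bl{01,2}=\frac{f(x_1,x_2)-f(x_0,x_2)}{x_1-x_0}.
\]

\begin{theorem}\label{relations}
For every word $\alpha$ of weight four and length $n$,
\begin{equation}\label{master}
\widetilde K_\alpha(s_1,\dots,s_n)=\Phi_\alpha\bl{0n,1,\dots,n-1}
+\sum_{0=i_0<i_1<\dots<i_m=n+1}\ \sum_\beta
N\,\Phi_\beta\bl{B_0,\dots,B_{m-1}}.
\end{equation}
Here $m\ge1$, $B_l=\{i_l,\dots,i_{l+1}-1\}$, the word $\beta$ has weight four and
length $m$, and $N$ is the integer
\[
N=[q^\alpha]\ q_{i_1}^{\beta_1}\cdots q_{i_{m-1}}^{\beta_{m-1}}
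(-q_1-\dots-q_n)^{\beta_m}.
\]
\end{theorem}

The twenty-two instances of \eqref{master} are the twenty-two relations of
\cite[Theorem 3.1]{CF}. They are written out in Appendix \ref{ListSec}.

\section{The method: reduction to matrices}\label{ToolsSec}

\subsection{The resolvent}
Put $w=e^{-h}$. For $(\xi,\mu)\in\R^2\times\R$, $(\xi,\mu)\ne0$, let $r_{-1}=0$ and
\begin{equation}\label{rec}
r_0=(|\xi|^2+\mu^2w)^{-1},\qquad
r_k=-r_0\,(2\,\xi\cdot\delta\,r_{k-1}+\triangle r_{k-2}).
\end{equation}
By \eqref{leibniz}, $r_k$ is a local expression of weight $k$, the same in both
settings. By induction its coefficients are smooth in $(x,\xi,\mu)$, homogeneous of
degree $-2-k$ in $(\xi,\mu)$, and invariant under $x_i\mapsto x_i+c$,
$\mu\mapsto e^{c/2}\mu$. Integrating the coefficients, we obtain local expressions
of weight four
\[
g=\int_{\R^2}r_4(\xi,1)\,d\xi,\qquad A=w^{1/2}\,g\,w^{1/2}.
\]
Homogeneity gives $\int r_4(\xi,\mu)\,d\xi=\mu^{-4}g$ for $\mu>0$. Hence translating
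all the $x_i$ by $c$ multiplies $g_\alpha$ by $e^{2c}$, and we can define smooth
functions $K_\alpha$ by
\begin{equation}\label{AK}
A_\alpha(x)=e^{-(x_0+x_n)/2}g_\alpha(x)
=-2^{-n}e^{x_0}K_\alpha(x_1-x_0,\dots,x_n-x_{n-1}).
\end{equation}
In view of \eqref{nabla}, part (a) of the next lemma says that these functions
satisfy \eqref{a4}.

\begin{lemma}\label{resolvent}
\textup{(a)} In the torus setting, $a_4=A(h)$.

\textup{(b)} In the matrix setting, let $R=(|\xi+\vep D|^2+\mu^2w)^{-1}$, viewed as
a power series in $\vep$. Then for $\mu>0$,
\[
\int_{\R^2}[\vep^4]R\;d\xi=\mu^{-4}g(h).
\]
\end{lemma}

\begin{proof}
(a) Fix $a\in\CNT$. We expand
\[
T(\mu)=\Tr\Big(a\big((\triangle_\vphi+\mu^2)^{-1}
-(\triangle_\vphi+2\mu^2)^{-1}\big)\Big)
=\int_0^\infty(e^{-\mu^2t}-e^{-2\mu^2t})\Tr(a\,e^{-t\triangle_\vphi})\,dt
\]
as $\mu\to\infty$ in two ways. By \eqref{heat},
\[
T(\mu)=\vphi_0(aa_0)\log2+\tfrac12\vphi_0(aa_2)\mu^{-2}
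+\tfrac34\vphi_0(aa_4)\mu^{-4}+O(\mu^{-6}).
\]
On the other hand,
$(\triangle_\vphi+\mu^2)^{-1}=w^{1/2}(\triangle+\mu^2w)^{-1}w^{1/2}$. Right
multiplication by $W_\xi$ is a unitary that commutes with left multiplications and
conjugates $\delta$ to $\xi+\delta$. So, with $b=w^{1/2}aw^{1/2}$ and
$S(\xi,\mu)=|\xi+\delta|^2+\mu^2w$,
\[
T(\mu)=\sum_{\xi\in\Z^2}
\big(b\,(S(\xi,\mu)^{-1}-S(\xi,\sqrt2\mu)^{-1})1,\,1\big).
\]
For $\mu\ge1$, the recursion \eqref{rec} gives
\[
S(r_0+\dots+r_4)-1=2\,\xi\cdot\delta\,r_4+\triangle r_3+\triangle r_4
=O(|(\xi,\mu)|^{-5}).
\]
Since $\|S^{-1}\|\le\mu^{-2}\|e^h\|$, replacing $S^{-1}1$ by $r_0+\dots+r_4$ changes
$T(\mu)$ by $O(\mu^{-5})$. The smooth functions
$f_k(\xi)=\vphi_0\big(b\,(r_k(\xi,1)-r_k(\xi,\sqrt2))\big)$ and all their
derivatives are $O(|\xi|^{-3})$; for $k=0$, note that the difference equals
$w\,r_0(\xi,1)\,r_0(\xi,\sqrt2)$. Homogeneity and Poisson summation now give
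\[
T(\mu)=\sum_{k=0}^4\mu^{-2-k}\sum_{\xi\in\Z^2}f_k(\xi/\mu)+O(\mu^{-5})
=\sum_{k=0}^4\mu^{-k}\int_{\R^2}f_k+O(\mu^{-5}).
\]
As $\int f_4=\frac34\vphi_0(b\,g(h))=\frac34\vphi_0(aA(h))$ and $a$ is arbitrary,
$a_4=A(h)$.

(b) Write $R=\sum\vep^kR_k$, so that $R_k$ is homogeneous of degree $-2-k$ in
$(\xi,\mu)$. By \eqref{rec}, the series $r=\sum\vep^kr_k$ satisfies
$(|\xi+\vep\delta|^2+\mu^2w)\,r=1$. On the $i$th column of a matrix, $\delta$ acts as
$D-p_i$. Hence the $i$th column of $r(\xi)$ is that of $R(\xi-\vep p_i)$. By Taylor's
formula, each entry of $r_4-R_4$ is then a sum of $\xi$-derivatives of functions
that are homogeneous of degree $-5$ in $(\xi,\mu)$. Its integral over $\R^2$ is
therefore zero.
\end{proof}

\subsection{Reading off the coefficients}
Index matrices by $0,\dots,n$, and let $E_{ij}$ be the matrix units. For distinct
real numbers $x_0,\dots,x_n$ put
\begin{equation}\label{H}
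H=X+J,\qquad X=\diag(x_0,\dots,x_n),\qquad J=\sum_{i=1}^nE_{i-1,i}.
\end{equation}
The vectors $q_i=p_{i-1}-p_i$, $1\le i\le n$, are independent variables, and
$\delta^\gamma H=\sum_iq_i^\gamma E_{i-1,i}$ for every multi-index $\gamma\ne0$.

We picture an oriented path in which the edge $i$ leads from $i-1$ to $i$, and we
expand products of matrices as sums over walks. A factor $H$ either stays at a
vertex $i$, with weight $x_i$, or crosses an edge, with weight $1$. A factor
$\delta^\gamma H$ must cross an edge $i$, with weight $q_i^\gamma$.

\begin{lemma}\label{path}
\textup{(a)} For smooth $f$, the matrix $f(H)$ is upper triangular, with
$f(H)_{ij}=f[x_i,\dots,x_j]$ for $i\le j$.

\textup{(b)} If $F$ is a local expression and $\alpha$ has length $n$, then
$[q^\alpha]\,F(H)_{0n}=F_\alpha(x_0,\dots,x_n)$.
\end{lemma}

\begin{proof}
We may assume that $f$ and the coefficients of $F$ are monomials. The walks of $k$
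steps from $i$ to $j$ contribute all monomials of degree $k-(j-i)$ in
$x_i,\dots,x_j$, which proves (a). A walk from $0$ to $n$ crosses each edge once. Its
weight involves all of $q_1,\dots,q_n$ only if every edge is crossed by a
differentiated factor. The word $\beta$ in question then has length $n$, the
undifferentiated factors stay at the vertices, and the weight is
$F_\beta(x)\,q^\beta$. This proves (b).
\end{proof}

\subsection{Uniqueness}
The next lemma gives the uniqueness in Theorem \ref{formula}. Its only role is to
identify our functions with those of \cite{CF}.

\begin{lemma}\label{unique}
If $F(h)=0$ for all $h=h^*\in\CNT$, then all coefficients of $F$ vanish.
\end{lemma}

\begin{proof}
Suppose not, and let $n$ be the least length of a word with nonzero coefficient.
Choose $p_0,\dots,p_n\in\Z^2$ with distinct second coordinates. Represent $C(\NT)$ on
$\ell^2(\Z)$ by $Vv_k=v_{k+1}$ and $Uv_k=e^{-2\pi ik\theta}v_k$. The vectors
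$\eta_i=W_{p_i}v_0$ are orthonormal. Each $W_{p_j}^*\eta_l$ is an eigenvector of $U$,
and since $\theta$ is irrational its eigenvalue is $1$ only for $j=l$. Take a real
smooth function $\chi$ on the circle that equals $1$ near $1$ and vanishes near the
other eigenvalues in this finite list. For a Hermitian matrix $Y$ put
\[
h=\sum_{i,j}Y_{ij}\,W_{p_i}\,\chi(U)\,W_{p_j}^*=h^*.
\]
The derivatives of $\chi(U)$ annihilate all the $W_{p_j}^*\eta_l$. Therefore
$(\delta^\gamma h)\eta_l=\sum_i(p_i-p_l)^\gamma Y_{il}\,\eta_i$ for every $\gamma$,
including $\gamma=0$. In other words, $\delta^\gamma h$ acts on the span of the
$\eta_i$ as the matrix $\delta^\gamma Y$. It follows that $F(Y)=0$.

Now take $Y=X+t(J+J^*)$, with $t$ real. Each differentiated factor is $t$ times a
fixed tridiagonal matrix, so
\[
0=\lim_{t\to0}t^{-n}F(Y)_{0n}
=\sum_{\alpha\text{ of length }n}F_\alpha(x_0,\dots,x_n)\,q^\alpha.
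\]
A polynomial that vanishes for all our choices of the $p_i$ is zero. So all these
$F_\alpha$ vanish, a contradiction.
\end{proof}

\section{Calculation of the gradient on a cycle}\label{GradSec}

We now prove Theorem \ref{relations}. Close the path \eqref{H} to a cycle by an edge
from $n$ to $0$, numbered $n+1$:
\[
H_t=H+tE_{n0},\qquad q_{n+1}=p_n-p_0=-q_1-\dots-q_n .
\]
For small real $t$ the eigenvalues of $H_t$ are real and simple. They and their
projections depend smoothly on $t$. We differentiate $\tr A(H_t)$ in two ways.

\begin{lemma}\label{first}
Let $\widetilde A$ be the local expression $\int_{-1/2}^{1/2}e^{-vh}Ae^{vh}\,dv$. Then
\[
\ddt\tr A(H_t)=\widetilde A(H)_{0n}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{resolvent}(b), with $\mu=1$, gives $\tr A=\int[\vep^4]\tr(wR)\,d\xi$. We
may differentiate these integrals in $t$ and $\mu$, since the integrands and their
derivatives are $O((1+|\xi|)^{-6})$, locally uniformly in the parameters. With a dot
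for the derivative at $t=0$, we have $\dot R=-R\dot wR$, and so
\[
\ddt\tr(wR)=\tr\big(\dot w\,(R-RwR)\big).
\]
Differentiating Lemma \ref{resolvent}(b) with respect to $\mu^2$ at $\mu=1$ gives
$\int[\vep^4]RwR\,d\xi=2g$. Hence the derivative of $\tr A$ is $-\tr(\dot wg)$. By
Duhamel's formula,
\[
-\dot w=w^{1/2}\Big(\int_{-1/2}^{1/2}e^{vH}E_{n0}\,e^{-vH}\,dv\Big)w^{1/2}.
\]
Thus $-\tr(\dot wg)=\tr(E_{n0}\widetilde A(H))=\widetilde A(H)_{0n}$.
\end{proof}

Deleting edges $i_1<\dots<i_m$ cuts the cycle into $m$ arcs. Let $B_l$,
$0\le l<m$, be the set of vertices of the arc that ends just before the edge
$i_{l+1}$.

\begin{lemma}\label{second}
With $\beta$ running over the words of weight four and length $m$,
\[
-\ddt\tr A(H_t)=\sum_{m\ge1}\ \sum_{1\le i_1<\dots<i_m\le n+1}\ \sum_\beta
q_{i_1}^{\beta_1}\cdots q_{i_m}^{\beta_m}\,\Phi_\beta\bl{B_0,\dots,B_{m-1}}.
\]
\end{lemma}

\begin{proof}
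Under the trace, the last variable of a coefficient can be set equal to the first.
By \eqref{AK}, $A_\beta(y_0,\dots,y_{m-1},y_0)=-\kappa_\beta(y_0,\dots,y_{m-1})$. So
$-\tr A(H_t)$ is the sum over $\beta$ of
\[
\tr\Big(f^{H_t}(\delta^{\beta_1}H_t,\dots,\delta^{\beta_{m-1}}H_t)\,
\delta^{\beta_m}H_t\Big)
\]
with $f=\kappa_\beta$. We claim that, for any smooth $f$, the derivative of this
trace at $t=0$ is
\begin{equation}\label{cuts}
\sum_{1\le i_1<\dots<i_m\le n+1}\ \sum_{r=0}^{m-1}
q_{i_{r+1}}^{\beta_1}\cdots q_{i_{r+m}}^{\beta_m}\,f\bl{B_r,\dots,B_{r+m-1}},
\end{equation}
with subscripts modulo $m$. Both quantities are continuous in $f$, the first by the
formula with spectral projections. So we may take a monomial
$f=f_0(y_0)\cdots f_{m-1}(y_{m-1})$. The trace is then
\[
\tr\big(f_0(H_t)\,\delta^{\beta_1}H_t\cdots f_{m-1}(H_t)\,\delta^{\beta_m}H_t\big),
\]
a sum over closed walks on the cycle. The coefficient of $t$ comes from the walks
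that cross the edge $n+1$ once, and these cross every edge once. Sort them by the
set $i_1<\dots<i_m$ of edges crossed by differentiated factors, and by the edge
$i_{r+1}$ crossed by the first such factor. The differentiated factors supply the
monomial in $q$ shown in \eqref{cuts}. The factor $f_l(H_t)$ traverses the arc
$B_{r+l}$, and supplies $f_l\bl{B_{r+l}}$ by the count in Lemma \ref{path}(a). This
proves the claim.

Finally, sum \eqref{cuts} over $\beta$ with $f=\kappa_\beta$, and in the $r$th term
rename $\beta$ as $(\beta_{r+1},\dots,\beta_{r+m})$. The sum over $r$ becomes
$\Phi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{relations}]
By continuity we may assume that $x_0=0,x_1,\dots,x_n$ are distinct. We take the
coefficient of $q^\alpha$ in the two lemmas. By Lemma \ref{path}(b) and \eqref{AK},
\[
-[q^\alpha]\,\widetilde A(H)_{0n}
=-A_\alpha(x)\int_{-1/2}^{1/2}e^{vx_n}\,dv=\widetilde K_\alpha(s_1,\dots,s_n).
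\]
In Lemma \ref{second}, the terms with $i_m=n+1$ give the double sum in
\eqref{master}. A term with $i_m\le n$ contains $q^\alpha$ only if
$(i_1,\dots,i_m)=(1,\dots,n)$ and $\beta=\alpha$. Its arcs are
$\{n,0\},\{1\},\dots,\{n-1\}$, so it gives $\Phi_\alpha\bl{0n,1,\dots,n-1}$.
\end{proof}

\section{Relations among the restricted functions $k_j$}\label{kSec}

Theorem 7.1 of \cite{CF} consists of six relations that involve only the $k_j$. Two
of them equate the two expressions for $\widetilde K_6$ and the two for
$\widetilde K_7$. The other four come from proportionalities that were noticed in
the computed formulas, and \cite[Section 12]{CF} asks for an a priori explanation.
Formula \eqref{K} provides one.

\begin{corollary}
We have $K_1=2K_2$, $K_{10}=2K_{11}$, $2K_{16}=3K_{10}$ and $K_{18}=K_{19}$.
Consequently the six relations of \cite[Theorem 7.1]{CF} hold.
\end{corollary}

\begin{proof}
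For $a\le b$, the polynomial $c_{ab}$ is a factor depending only on $a$ times a
factor depending only on $b$. Hence $c_{12}c_{23}=c_{13}c_{22}$ and
$c_{13}c_{24}=c_{14}c_{23}$. The table in Section \ref{MainSec} now gives the four
identities for the $P_j$, and \eqref{K} is linear in $P_j$. The six relations result
from substituting \eqref{master} into the corresponding identities for the
$\widetilde K_j$, and from the two words for each of $j=6,7$.
\end{proof}

\section{Calculation of the functions describing $a_4$}\label{CalcSec}

\begin{proof}[Proof of Theorem \ref{formula}]
Existence and uniqueness were shown in Section \ref{ToolsSec}. It remains to prove
\eqref{K}, and by continuity we may assume the $x_i$ distinct. Apply Lemmas
\ref{resolvent}(b) and \ref{path}(b) to the matrix \eqref{H}, with $\mu=1$. This
gives
\[
g_\alpha(x)=[q^\alpha]\int_{\R^2}[\vep^4]R_{0n}\,d\xi .
\]
By Lemma \ref{path}(a), the matrix $R^{-1}$ is upper triangular. Its diagonal entries
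are $d_i=|\xi+\vep p_i|^2+z_i$, and above the diagonal its entries are
$\omega[x_i,\dots,x_j]$. The finite geometric series for its inverse reads
\[
R_{0n}=\sum_{I=\{0=i_0<\dots<i_m=n\}}(-1)^m\,w_I\prod_{i\in I}d_i^{-1}.
\]
Each product has at least two factors, so it and its $\vep$-derivatives are
$O((1+|\xi|)^{-4})$ uniformly for real $|\vep|\le1$. We may therefore integrate
before expanding in $\vep$.

Formula \eqref{dd} for the function $1/y$ is Feynman's formula
\[
\prod_{i\in I}d_i^{-1}=m!\int\Big(\sum_i u_id_i\Big)^{-m-1}du,
\]
where $u$ runs over the probability vectors supported on $I$. Put
$\bar p=\sum u_ip_i$ and $L=\sum u_iz_i$. Then
\[
\sum_i u_id_i=|\xi+\vep\bar p|^2+L+\vep^2\sum_i u_i|p_i-\bar p|^2 .
\]
The last sum is the variance of $p_i=p_n+\sum_{a=1}^n\mathbf 1_{i<a}\,q_a$ when $i$
has law $u$. The covariance of $\mathbf 1_{i<a}$ and $\mathbf 1_{i<b}$ is $c_{ab}$, so
this variance is the form $Q$ of \eqref{Q}. Integration in polar coordinates gives
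\[
\int_{\R^2}\prod_{i\in I}d_i^{-1}\,d\xi=\pi\,(m-1)!\int(L+\vep^2Q)^{-m}\,du .
\]
The coefficient of $\vep^4$ here is $\frac\pi2(m+1)!\int Q^2L^{-m-2}\,du$. Since
$\Lambda^{(m+4)}(z)=2(-1)^{m+1}(m+1)!\,z^{-m-2}$, we obtain
\[
g_\alpha(x)=-\frac\pi4\sum_Iw_I\int P_\alpha(u)\,\Lambda^{(m+4)}(L)\,du .
\]
The polynomial $P_\alpha$ is homogeneous of degree four. Differentiating \eqref{dd}
under the integral sign shows that the last integral equals
$P_\alpha(\partial_z)\Lambda[z_{i_0},\dots,z_{i_m}]$. Now \eqref{AK} gives \eqref{K}.
\end{proof}

For example, when $n=1$ there is a single set $I$. With $z=e^{-s}$ we find
\[
\tfrac12K_1(s)=K_2(s)
=2\pi e^{-s/2}\,\frac{z-1}{s}\int_0^1\frac{u^2(1-u)^2\,du}{(u+(1-u)z)^3}
=-\frac{2\pi e^{3s/2}\big((e^{2s}+4e^s+1)s-3e^{2s}+3\big)}{s\,(e^s-1)^4},
\]
in agreement with \cite[Section 9]{CF}. The integral equals $1/30$ at $s=0$. Hence
$K_2(0)=-\pi/15$, and
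\begin{equation}\label{Phi12}
\Phi_1(y)=-\frac{\pi}{15}\,e^y,\qquad \Phi_2(y)=-\frac{\pi}{30}\,e^y .
\end{equation}

\section{Conclusions}\label{ConclSec}

The functions that describe $a_4$ are sums over the ways of subdividing a path, and
their functional relations are sums over the ways of cutting a cycle. Each $K_j$ is
a sum of at most eight terms in \eqref{K}. By the last expression in \eqref{dd}, it
is a rational function of the $s_i$ and $e^{s_i/2}$. The long formulas printed in
\cite[Section 9 and Appendix C]{CF} present the same functions with all divided
differences multiplied out. We have reproduced that expanded form only for $K_1$ and
$K_2$, since neither theorem depends on it.

\appendix

\section{The twenty-two functional relations}\label{ListSec}

We list the instances of \eqref{master}, so that they can be compared with
\cite[Section 3 and Appendix A]{CF}. The integers $N$ come from the multinomial
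theorem. Subtract $\beta_l$ from $\alpha_{i_l}$ for each $l<m$, and call the resulting
multi-indices $\gamma_1,\dots,\gamma_n$. Then
\[
N=(-1)^{|\beta_m|}\frac{\beta_m!}{\gamma_1!\cdots\gamma_n!}
\]
if all $\gamma_i\ge0$ and $\beta_m=\sum\gamma_i$, and $N=0$ otherwise. For example,
let $\alpha=(12|12)$, $m=2$ and $i_1=1$. The words $\beta=(12|12)$, $(1|122)$,
$(2|112)$ have $N=1,-2,-2$, and together they contribute
$(\Phi_3-4\Phi_6)\bl{0,12}$.

\subsection{The functions $\widetilde K_1,\widetilde K_2$}
\begin{align*}
\widetilde K_1&=2\Phi_1\bl{01}+(\Phi_3+2\Phi_4-2\Phi_6-2\Phi_7)\bl{0,1},\\
\widetilde K_2&=2\Phi_2\bl{01}+(\Phi_5-\Phi_6-\Phi_7)\bl{0,1}.
\end{align*}

\subsection{The functions $\widetilde K_3,\dots,\widetilde K_7$}
Here $\widetilde K_j$ equals $\Phi_j\bl{02,1}$ plus the entries of its row, each
evaluated on the heading of its column. For $j=6,7$ there is one row for each of the
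two words.
{\small
\[
\begin{array}{c|cccc}
j&\bl{012}&\bl{0,12}&\bl{01,2}&\bl{0,1,2}\\ \hline
3&4\Phi_1&\Phi_3-4\Phi_6&\Phi_3-4\Phi_6&4\Phi_8+2\Phi_9-2\Phi_{10}-2\Phi_{13}\\
4&\Phi_1&\Phi_4-\Phi_6&\Phi_4-\Phi_6&\Phi_9-\Phi_{11}-\Phi_{12}\\
5&6\Phi_2&\Phi_5-3\Phi_6&\Phi_5-3\Phi_6&2\Phi_{15}-\Phi_{14}-\Phi_{16}\\
6&4\Phi_2&-\Phi_6&2\Phi_5-3\Phi_6-\Phi_7&\Phi_{15}-\Phi_{16}\\
6&2\Phi_1&-\Phi_6&\Phi_3+2\Phi_4-3\Phi_6-\Phi_7&\Phi_8+\Phi_9-\Phi_{10}-\Phi_{11}\\
7&4\Phi_2&2\Phi_5-3\Phi_6-\Phi_7&-\Phi_6&\Phi_{15}-\Phi_{14}\\
7&2\Phi_1&\Phi_3+2\Phi_4-3\Phi_6-\Phi_7&-\Phi_6&\Phi_8+\Phi_9-\Phi_{12}-\Phi_{13}
\end{array}
\]}

\subsection{The functions $\widetilde K_8,\dots,\widetilde K_{16}$}
Here $\widetilde K_j$ equals $\Phi_j\bl{03,1,2}$ plus the entries of its rows in both
tables.
{\small
\[
\begin{array}{c|cccc}
j&\bl{0123}&\bl{0,123}&\bl{01,23}&\bl{012,3}\\ \hline
8&2\Phi_1&-\Phi_6&-\Phi_6&2\Phi_4-2\Phi_6\\
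9&4\Phi_1&-2\Phi_6&-2\Phi_6&\Phi_3-4\Phi_6\\
10&4\Phi_1&-2\Phi_6&\Phi_3-4\Phi_6&-2\Phi_6\\
11&2\Phi_1&-\Phi_6&2\Phi_4-2\Phi_6&-\Phi_6\\
12&2\Phi_1&2\Phi_4-2\Phi_6&-\Phi_6&-\Phi_6\\
13&4\Phi_1&\Phi_3-4\Phi_6&-2\Phi_6&-2\Phi_6\\
14&12\Phi_2&2\Phi_5-6\Phi_6&-3\Phi_6&-3\Phi_6\\
15&12\Phi_2&-3\Phi_6&-3\Phi_6&2\Phi_5-6\Phi_6\\
16&12\Phi_2&-3\Phi_6&2\Phi_5-6\Phi_6&-3\Phi_6
\end{array}
\]
\[
\begin{array}{c|cccc}
j&\bl{0,1,23}&\bl{0,12,3}&\bl{01,2,3}&\bl{0,1,2,3}\\ \hline
8&\Phi_8&\Phi_9-\Phi_{11}&\Phi_9-\Phi_{11}&-\Phi_{17}\\
9&\Phi_9&2\Phi_8+\Phi_9-\Phi_{10}&2\Phi_8+\Phi_9-\Phi_{10}&-\Phi_{18}-\Phi_{19}\\
10&2\Phi_8+\Phi_9-\Phi_{10}&\Phi_9&2\Phi_8+\Phi_9-\Phi_{13}&-\Phi_{17}-\Phi_{19}\\
11&\Phi_9-\Phi_{11}&\Phi_8&\Phi_9-\Phi_{12}&-\Phi_{18}\\
12&\Phi_9-\Phi_{12}&\Phi_9-\Phi_{12}&\Phi_8&-\Phi_{19}\\
13&2\Phi_8+\Phi_9-\Phi_{13}&2\Phi_8+\Phi_9-\Phi_{13}&\Phi_9&-\Phi_{17}-\Phi_{18}\\
14&2\Phi_{15}-\Phi_{14}&2\Phi_{15}-\Phi_{14}&\Phi_{15}&-\Phi_{20}\\
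15&\Phi_{15}&2\Phi_{15}-\Phi_{16}&2\Phi_{15}-\Phi_{16}&-\Phi_{20}\\
16&2\Phi_{15}-\Phi_{16}&\Phi_{15}&2\Phi_{15}-\Phi_{14}&-\Phi_{20}
\end{array}
\]}

\subsection{The functions $\widetilde K_{17},\dots,\widetilde K_{20}$}
Here $\widetilde K_j$ equals $\Phi_j\bl{04,1,2,3}$ plus the entries of its column,
each evaluated on every argument listed in its row.
{\small
\[
\begin{array}{l|cccc}
&j=17&j=18&j=19&j=20\\ \hline
\bl{01234}&4\Phi_1&4\Phi_1&4\Phi_1&24\Phi_2\\
\bl{0,1234},\ \bl{01,234},\ \bl{012,34},\ \bl{0123,4}
 &-2\Phi_6&-2\Phi_6&-2\Phi_6&-6\Phi_6\\
\bl{0,1,234},\ \bl{012,3,4}&2\Phi_8&\Phi_9&\Phi_9&2\Phi_{15}\\
\bl{0,12,34},\ \bl{01,23,4}&\Phi_9&2\Phi_8&\Phi_9&2\Phi_{15}\\
\bl{0,123,4},\ \bl{01,2,34}&\Phi_9&\Phi_9&2\Phi_8&2\Phi_{15}\\
\bl{01,2,3,4},\ \bl{0,1,2,34}&-\Phi_{17}&-\Phi_{18}&-\Phi_{19}&-\Phi_{20}\\
\bl{0,12,3,4}&-\Phi_{19}&-\Phi_{17}&-\Phi_{18}&-\Phi_{20}\\
\bl{0,1,23,4}&-\Phi_{17}&-\Phi_{19}&-\Phi_{18}&-\Phi_{20}
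\end{array}
\]}

\subsection{Passage to the expanded form}
Moving the first entry of a word to the end acts on the labels by the permutation
\[
j\mapsto j',\qquad (6\ 7)(8\ 11\ 12)(9\ 10\ 13)(14\ 15\ 16)(17\ 19).
\]
So $\Phi_j$ is built from $k_j,k_{j'},k_{j''},\dots$ in this order. The auxiliary
functions of \cite{CF} are $G_n(s_1,\dots,s_n)=\exp[x_0,\dots,x_n]$, and
\eqref{Phi12} gives
$\Phi_1\bl{01\cdots n}=2\Phi_2\bl{01\cdots n}=-\frac\pi{15}G_n$. The relations take
their expanded form when the divided differences, including those in the $G_n$, are
written out by \eqref{dd}. For instance, the first one reads
\[
\widetilde K_1(s)=-\tfrac{2\pi}{15}G_1(s)+k(s)+e^sk(-s),\qquad
k=\tfrac14k_3+\tfrac12k_4-\tfrac12k_6-\tfrac12k_7,
\]
and the seven relations in two variables are obtained by substituting
\begin{align*}
4\Phi_j\bl{02,1}&=\frac{e^{s_1+s_2}k_j(-s_2)-k_j(s_1)
 +e^{s_1}\big(k_{j'}(s_2)-k_{j'}(-s_1)\big)}{s_1+s_2},\\
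4\Phi_j\bl{0,12}&=\frac{k_j(s_1+s_2)-k_j(s_1)
 +e^{s_1+s_2}k_{j'}(-s_1-s_2)-e^{s_1}k_{j'}(-s_1)}{s_2},\\
4\Phi_j\bl{01,2}&=\frac{e^{s_1}k_j(s_2)-k_j(s_1+s_2)
 +e^{s_1+s_2}\big(k_{j'}(-s_2)-k_{j'}(-s_1-s_2)\big)}{s_1},\\
8\Phi_j\bl{0,1,2}&=k_j(s_1,s_2)+e^{s_1}k_{j'}(s_2,-s_1-s_2)
 +e^{s_1+s_2}k_{j''}(-s_1-s_2,s_1).
\end{align*}

\begin{thebibliography}{99}

\bibitem{CF} A. Connes and F. Fathizadeh, \emph{The term $a_4$ in the heat kernel
expansion of noncommutative tori}, arXiv:1611.09815 (2016).

\bibitem{CM} A. Connes and H. Moscovici, \emph{Modular curvature for noncommutative
two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem{CT} A. Connes and P. Tretkoff, \emph{The Gauss--Bonnet theorem for the
noncommutative two torus}, arXiv:0910.0188.

\bibitem{FK} F. Fathizadeh and M. Khalkhali, \emph{Scalar curvature for the
noncommutative two torus}, J. Noncommut. Geom. \textbf{7} (2013), 1145--1183.

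\bibitem{FSS} D. Fliegner, M. G. Schmidt and C. Schubert, \emph{The higher
derivative expansion of the effective action by the string-inspired method, I},
Z. Phys. C \textbf{64} (1994), 111--116.

\bibitem{IM} B. Iochum and T. Masson, \emph{Heat coefficient $a_4$ for nonminimal
Laplace type operators}, arXiv:1901.01391.

\bibitem{Le} M. Lesch, \emph{Divided differences in noncommutative geometry:
rearrangement lemma, functional calculus and expansional formula}, J. Noncommut.
Geom. \textbf{11} (2017), 193--223; arXiv:1405.0863.

\bibitem{Li} Y. Liu, \emph{Cyclic structure behind modular Gaussian curvature},
arXiv:2201.08730.

\bibitem{NSZ} T. D. H. van Nuland, F. Sukochev and D. Zanin, \emph{Local invariants
of conformally deformed non-commutative tori II: multiple operator integrals},
arXiv:2303.04686.

\bibitem{Op} G. Opitz, \emph{Steigungsmatrizen}, Z. Angew. Math. Mech. \textbf{44}
(1964), T52--T54.

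\bibitem{Sa} L. L. Salcedo, \emph{Covariant derivative expansion of the heat
kernel}, arXiv:hep-th/0409140.

\bibitem{SZ} F. Sukochev and D. Zanin, \emph{Local invariants of noncommutative
tori}, St. Petersburg Math. J. \textbf{35} (2024), 377--415.

\end{thebibliography}

\end{document}
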